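\documentclass[reqno,tbtags,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
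\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Counterexamples to the Modified Bellows Conjecture]{Counterexamples to the Modified Bellows Conjecture in spheres of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Modified Bellows Conjecture says that the volume of a flexible polyhedron in $\bS^n$, $n\ge3$, can be made constant by moving some of its vertices to their antipodes. Gaifullin disproved it for $n=3$ by means of exotic flexible octahedra. We disprove it for every $n\ge4$. Our counterexamples are non-degenerate, have the combinatorial type of a sphere, and lie in an open hemisphere. We also prove that exotic octahedra are the only counterexamples among essential flexible cross-polytopes of all dimensions. This refutes Gaifullin's conjecture that exotic cross-polytopes are counterexamples for $n\ge4$.
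\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flexible polyhedra}
Let $\bS^n$ be the unit sphere in~$\R^{n+1}$ and $\sigma_n$ its volume. A nonzero vector will often stand for the point of~$\bS^n$ in its direction. Let $K$ be a connected oriented closed combinatorial manifold of dimension $n-1$. Its simplices of dimensions $n-1$ and $n-2$ are called \textit{facets} and \textit{ridges}.

\begin{defin}
A \textit{polyhedron} $P\colon K\to\bS^n$ is a placement of the vertices of~$K$ in~$\bS^n$ such that the vertices of each facet are linearly independent. Each simplex of~$K$ is mapped onto the spherical simplex spanned by its vertices; self-intersections are allowed. As in~\cite{Gai15b}, we call $P$ \textit{non-degenerate} if $K$ is not a union of two $(n-1)$-dimensional subcomplexes whose intersection is mapped into a great $(n-2)$-sphere. A \textit{flexible polyhedron} is a continuous family~$P(u)$ with constant edge lengths that does not come from a motion of~$\bS^n$.
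\end{defin}

The \textit{oriented volume} $\CV(P)\in\R/\sigma_n\Z$ is the sum of the oriented volumes of the cones over the positively oriented facets from a generic point. It does not depend on this point.

The Bellows Conjecture asserts that the oriented volume of a flexible polyhedron is constant if $n\ge3$. In Euclidean space it was proved by Sabitov~\cite{Sab98} for $n=3$ and by Gaifullin~\cite{Gai14b} for $n\ge4$. For bounded polyhedra in Lobachevsky space it was proved by Gaifullin~\cite{Gai15a} in odd dimensions and, in a recent preprint, by Li~\cite{Li26} in even dimensions. In~$\bS^n$ it holds for sufficiently small polyhedra of a given combinatorial type~\cite{Gai17}, but in general it fails even in an open hemisphere~\cite{Ale97,Gai15b}.

\subsection{Modified Bellows Conjecture}
By a \textit{variant} of a spherical polyhedron we mean the result of moving some of its vertices (possibly none) to their antipodes. All variants of a flexible polyhedron are flexible. The following substitute for the Bellows Conjecture was proposed in~\cite{Gai15b}.

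\begin{conj}[Modified Bellows Conjecture]\label{conj_mod}
Every flexible polyhedron in~$\bS^n$, $n\ge3$, has a variant with constant oriented volume.
\end{conj}

Gaifullin~\cite{Gai25} proved that every exotic flexible octahedron in~$\bS^3$ is a counterexample. One cannot pass to higher dimensions by taking bipyramids: if one pole of a bipyramid is moved to the other, the volume vanishes. To our knowledge, no counterexample with $n\ge4$ has been known. Our main result settles all the remaining dimensions.

\begin{theorem}\label{thm_main}
For every $n\ge4$ there exist a combinatorial $(n-1)$-sphere~$K$ and a non-degenerate flexible polyhedron $P(u)\colon K\to\bS^n$, contained in an open hemisphere, such that the oriented volume of every variant of~$P(u)$ is nonconstant on every interval of the parameter. Thus Conjecture~\ref{conj_mod} is false in every dimension $n\ge3$.
\end{theorem}

The natural candidates for such examples were the exotic flexible cross-polytopes of~\cite{Gai14c}, and Conjecture~7.2 of~\cite{Gai25} states that they are counterexamples for all $n\ge4$. A \textit{cross-polytope} has vertices $\ba_1,\bb_1,\dots,\ba_n,\bb_n$, and its faces are the sets of vertices containing no pair $\{\ba_p,\bb_p\}$. It is \textit{essential} if none of its dihedral angles is $0$ or~$\pi$. Following~\cite{Gai14c}, by an \textit{essential flexible cross-polytope} we mean one that flexes along an irreducible component of its configuration variety and is essential in all but finitely many positions. Our second result explains why Theorem~\ref{thm_main} needs a different construction.

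\begin{theorem}\label{thm_cross}
An essential flexible cross-polytope in~$\bS^n$, $n\ge3$, is a counterexample to Conjecture~\ref{conj_mod} if and only if $n=3$ and it is an exotic octahedron. In particular, Conjecture~7.2 of~\cite{Gai25} is false for every $n\ge4$.
\end{theorem}

The `if' part is the theorem of~\cite{Gai25}. The `only if' part was known for cross-polytopes of the simplest type~\cite{Gai15b}.

\subsection{Structure of the paper}
The polyhedron in Theorem~\ref{thm_main} is glued from many flexible blocks with common vertices, arranged so that no choice of antipodes suits all of them at once. Section~\ref{section_blocks} describes the two kinds of blocks. In Section~\ref{section_choice} we show that the blocks of one kind force the chosen points to lie in hemispheres, and that this is incompatible with the blocks of the other kind. In Section~\ref{section_constr} we glue the blocks into a sphere, and in Section~\ref{section_volume} we prove Theorem~\ref{thm_main}. Section~\ref{section_cross} contains the proof of Theorem~\ref{thm_cross} and does not depend on Sections \ref{section_choice}--\ref{section_volume}. In Section~\ref{section_conclusion} we answer another question from~\cite{Gai25} and state an open problem.

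\section{Two families of flexible polyhedra}\label{section_blocks}

We denote by $\psi_G\in\R/2\pi\Z$ the oriented dihedral angle at a ridge~$G$. Schl\"afli's formula for a smooth family of polyhedra in~$\bS^n$ reads
\begin{equation}\label{eq_Sch}
(n-1)\,d\CV=\sum_G\vol(G)\,d\psi_G,
\end{equation}
see~\cite[Sects.~2 and~7]{Gai15b}.

A \textit{flat cycle} is a non-empty set of ridges, all spanning the same subspace of~$\R^{n+1}$, such that each $(n-3)$-face of one of them lies in another of them. A polyhedron without flat cycles is non-degenerate. Indeed, given a forbidden decomposition of~$K$, the boundary modulo~$2$ of the sum of the facets of one part is a flat cycle. The absence of flat cycles is an open condition and is inherited by all variants.

\subsection{Cross-polytopes of the simplest type}
Fix a unit vector $\bm\in\R^{n+1}$ and put $E=\bm^\perp$. For $\lambda>0$ put $\varphi_\lambda(u)=2\arctan(\lambda u)$. The forms $d\varphi_\lambda$ have distinct poles and are therefore linearly independent. Given a pair $r=(\bn,\lambda)$, where $\bn\in E$ is a unit vector, put $V_r=E\cap\bn^\perp$. Let $R_r(u)$ be the rotation that fixes~$V_r$ pointwise and takes~$\bn$ to $\cos\varphi_\lambda(u)\,\bn+\sin\varphi_\lambda(u)\,\bm$.

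Take a basis $\bn_1,\dots,\bn_n$ of~$E$ consisting of unit vectors, with Gram matrix $(g_{pq})$ and dual basis $\bc_1,\dots,\bc_n$. Take distinct positive numbers $\lambda_1,\dots,\lambda_n$ and put $r_p=(\bn_p,\lambda_p)$. The formulae
\begin{equation}\label{eq_simplest}
\begin{gathered}
\ba_p=\bc_p,\qquad \bb_p(u)=R_{r_p}(u)(\bn_p+\bv_p),\\
\bv_p=\sum_{q\ne p}\kappa_{pq}\bc_q\in V_{r_p},\qquad
\kappa_{pq}=\frac{2\lambda_p\lambda_q-g_{pq}(\lambda_p^2+\lambda_q^2)}{\lambda_q^2-\lambda_p^2}
\end{gathered}
\end{equation}
define Gaifullin's \textit{flexible cross-polytope of the simplest type}~\cite{Gai14c}. (In the notation of~\cite[Sect.~3]{Gai15b}, $\kappa_{pq}=h_{pq}-g_{pq}$.)

A ridge~$G$ of a cross-polytope has \textit{type}~$k$ if it contains neither $\ba_k$ nor~$\bb_k$. We put $J(G)=\{p:\bb_p\in G\}$. Consider the variant of~\eqref{eq_simplest} with vertices $s_p\ba_p$ and $s_p'\bb_p$, where $s_p,s_p'=\pm1$. By~\cite[Lemma~4.1]{Gai15b}, for its ridges of type~$k$ we have
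\begin{equation}\label{eq_angles}
\psi_G\equiv\pm(-1)^{|J(G)\cap X_k|}\varphi_{\lambda_k}\pmod\pi,\qquad
X_k=\{p\ne k: s_ps_p'=\sgn(\lambda_k-\lambda_p)\},
\end{equation}
where the sign~$\pm$ is the same for all these ridges.

\begin{propos}\label{propos_simplest}
For each variant of~\eqref{eq_simplest} we have $d\CV=\sum_kC_k\,d\varphi_{\lambda_k}$ with constant~$C_k$. The coefficient~$C_n$ does not depend on $s_n$ and~$s_n'$, and it is nonzero if
\begin{equation}\label{eq_pattern}
s_ps_p'=\sgn(\lambda_p-\lambda_n),\qquad p=1,\dots,n-1.
\end{equation}
For $u>0$ the cross-polytope is essential, and any two ridges with a common $(n-3)$-face span different subspaces.
\end{propos}

\begin{proof}
The first assertion follows from \eqref{eq_Sch} and~\eqref{eq_angles}. Moving $\ba_n$ or~$\bb_n$ to its antipode leaves the ridges of type~$n$ in place and adds~$\pi$ to their angles, so it preserves~$C_n$. If \eqref{eq_pattern} holds, then $X_n=\varnothing$, and all ridges of type~$n$ contribute to~$C_n$ with the same sign.

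Essentiality follows from~\eqref{eq_angles}. The union of two ridges with a common $(n-3)$-face~$\tau$ is either a facet or a set $\tau\cup\{\ba_l,\bb_l\}$. In the second case it lies in the union of two adjacent facets, whose $n+1$ vertices are independent by essentiality.
\end{proof}

\subsection{Joins}
From here to the end of Section~\ref{section_volume} we assume that $n\ge4$. A \textit{positive circuit} is a set of vectors $\bz_1,\dots,\bz_{n-1}$ that span an $(n-2)$-dimensional subspace~$W$ and satisfy a linear relation with positive coefficients. Any $n-2$ of them are independent, and their proper subsets form a triangulation~$Z$ of the unit sphere of~$W$.

Choose an orthonormal basis $\bq_1,\bq_2,\bq_3$ of~$W^\perp$ and put $\bq_4=(\bq_1+\bq_2+\bq_3)/\sqrt3$. Keep $\bq_1$ and~$\bq_2$ fixed, rotate~$\bq_3$ about~$\bq_2$ through a small angle~$t$, and move~$\bq_4$ in~$W^\perp$ so that its distances to $\bq_1$ and~$\bq_3$ are preserved. This gives an analytic flexion~$Q(t)$ of the quadrilateral $\bq_1\bq_2\bq_3\bq_4$. The join $Z*Q(t)$ is a flexible polyhedron in~$\bS^n$. It is a version of the iterated bipyramids mentioned in~\cite{Gai15b}.

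\begin{propos}\label{propos_join}
Every variant of $Z*Q(t)$ in which the vertices~$\bz_i$ are not moved satisfies $d\CV/dt\ne0$ at $t=0$. The polyhedron $Z*Q(0)$ has no flat cycles.
\end{propos}

\begin{proof}
The join of~$Z$ with a triangle of area~$A$ in the unit sphere of~$W^\perp$ has volume $\sigma_nA/4\pi$. Hence $d\CV=\pm(\sigma_n/4\pi)\sum d\theta_j$, where $\theta_j$ are the oriented angles of the quadrilateral with the chosen vertices~$s_j\bq_j$. The relative angular velocities of consecutive sides sum to zero, that is, $\sum\theta_j's_j\bq_j=0$. Moreover, $\theta_2'=\pm1$. At $t=0$ this gives
$$
\sum\theta_j'=\pm\bigl(s_1+s_2+s_3-\sqrt3\,s_4\bigr)\ne0.
$$
The vertices lying in the span of a ridge span either this ridge alone or a cone $Z*\bq_j$. Both are $(n-2)$-dimensional balls, so they contain no flat cycle.
\end{proof}

\section{An obstruction to the choice of antipodes}\label{section_choice}

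Fix a countable dense set~$\CN$ of unit vectors of~$E$. Put $\CR=(\CN\times\Q_{>0})\cup\{0\}$ and $R_0(u)=\mathrm{id}$. We say that a point depending on~$u$ \textit{follows} $r\in\CR$ if it has the form $R_r(u)\bv$ with constant~$\bv$. A fixed point follows~$0$, and it follows $r\ne0$ exactly when it lies in~$V_r$. A point that actually moves follows at most one~$r$.

Let $\Omega$ be the set of all functions $u\mapsto R_r(u)\bv$, where $r\in\CR$ and $\bv\in E$ is a unit vector. A \textit{weight} is a function $f\colon\Omega\to[0,1]$ with $f(\omega)+f(-\omega)=1$. Weights form a compact space in the product topology. Later our polyhedron will have many vertices at~$\pm\omega$, and $f(\omega)$ will be the proportion of them that a given variant puts at~$\omega$.

We now define \textit{blocks}. A block~$B$ is a flexible polyhedron with a fixed orientation, a list of \textit{key vertices} $\omega_1,\dots,\omega_m\in\Omega$, and a function $c_B\colon\{\pm1\}^m\to\R$.
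\smallskip

\textsl{Join blocks.} For each $r\in\CR$ and each positive circuit of unit vectors in~$E$, take the polyhedron $R_r(u)\bigl(Z*Q(t)\bigr)$. Its key vertices are $R_r(u)\bz_i$. The function~$c_B$ equals~$1$ at $(1,\dots,1)$ and $0$ elsewhere.
\smallskip

\textsl{Cross-polytope blocks.} Consider all data consisting of a basis $\bn_1,\dots,\bn_n\in\CN$, distinct numbers $\lambda_1,\dots,\lambda_{n-1}\in\Q_{>0}$, and an open interval in $(0,\infty)$ with rational endpoints. There are countably many such data. For each of them select an \textit{irrational} number~$\lambda_n$ in the interval, never using the same number twice, and take the cross-polytope~\eqref{eq_simplest}. Its key vertices are $\ba_p$ and~$\bb_p$ with $p<n$. The function~$c_B$ is the coefficient~$C_n$, regarded as a function of the signs at these vertices.
\smallskip

In either case no two key vertices are equal or antipodal. Put
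$$
\Phi_B(f)=\sum_{s\in\{\pm1\}^m}c_B(s)\prod_{i=1}^mf(s_i\omega_i).
$$

\begin{propos}\label{propos_obstruction}
For every weight~$f$ there is a block~$B$ with $\Phi_B(f)\ne0$.
\end{propos}

We first prove a convexity lemma.

\begin{lem}\label{lem_half}
Let $A\subset E\setminus\{0\}$ be invariant under multiplication by positive numbers. Suppose that $A\cup(-A)=E\setminus\{0\}$ and that $A$ contains no positive circuit. Then there is a nonzero linear functional on~$E$ that is nonnegative on~$A$.
\end{lem}

\begin{proof}
Put $d=n-2\ge2$ and $A'=A\setminus(-A)$. The sum~$\bv$ of $d$ independent vectors of~$A$ lies in~$A'$, because $-\bv$ forms a positive circuit with them. The same holds for $k>d$ independent vectors $\bv_1,\dots,\bv_k\in A$, by induction on~$k$. Indeed, the vector $\bw=\frac12(\bv_1+\dots+\bv_{d-2})+\bv_{d-1}+\bv_d$ lies in~$A$, and
$$
\bv_1+\dots+\bv_k=\tfrac12\bv_1+\dots+\tfrac12\bv_{d-2}+\bw+\bv_{d+1}+\dots+\bv_k
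$$
is a sum of $k-1$ independent vectors of~$A$. Since $A$ contains a basis of~$E$, the interior~$U$ of~$A'$ is a non-empty open cone.

Let $\bv\in A$, and let $\bx\in U$ be not proportional to~$\bv$. We can write $\bx$ as a sum of $d-1$ vectors of~$U$, close to $\bx/(d-1)$, that are independent together with~$\bv$. So $\bv+\bx\in A'$. As such~$\bx$ form an open set, $\bv+\bx\in U$. Passing to the limit gives $A+\overline U\subset\overline U$. Thus $\overline U$ is a closed convex cone containing~$A$. It misses the open set~$-U$, so it lies in a closed half-space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_obstruction}]
Suppose that $\Phi_B(f)=0$ for all join blocks. For $r\in\CR$, apply Lemma~\ref{lem_half} to the set of all $\bv\in E\setminus\{0\}$ with $f(R_r\bv)>0$. We obtain a nonzero functional~$\xi_r$ such that
\begin{equation}\label{eq_hemi}
f(R_r\bv)=1\quad\text{whenever}\quad\xi_r(\bv)>0.
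\end{equation}
We write $\xi=\xi_0$. We shall find a cross-polytope block for which the signs dictated by~\eqref{eq_hemi} satisfy~\eqref{eq_pattern}.
\smallskip

\textsl{Step 1: the basis.} There is a basis $\bn_1,\dots,\bn_n\in\CN$ such that
\begin{equation}\label{eq_basis}
\xi(\bc_p)<0,\qquad(1-g_{pn})\,\xi(\bc_n)>4n\sum_{q<n}|\xi(\bc_q)|,\qquad p=1,\dots,n-1.
\end{equation}
Indeed, regard~$\xi$ as a vector; then $\xi(\bc_p)$ are its coordinates in the basis~$(\bn_p)$. Take an orthonormal basis $\bn_1,\dots,\bn_{n-1}$ of $E\cap\xi^\perp$, and let $\bn_n$ be the direction of $\xi+\varepsilon(\bn_1+\dots+\bn_{n-1})$. For small $\varepsilon>0$ the inequalities~\eqref{eq_basis} hold, and they survive a small perturbation of the basis into~$\CN$.
\smallskip

\textsl{Step 2: thresholds.} Let $p<n$, $\lambda\in\Q_{>0}$, and $r=(\bn_p,\lambda)$. The rotations~$R_r$ fix~$V_r$, so by~\eqref{eq_hemi} no $\bv\in V_r$ satisfies $\xi(\bv)>0>\xi_r(\bv)$. The functional~$\xi$ does not vanish on~$V_r$, since $\bc_n\in V_r$. Hence $\xi_r=\theta\xi$ on~$V_r$ for some $\theta\ge0$. Put
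$$
\eta_p(\lambda)=\xi_r(\bn_p)/\theta\in[-\infty,+\infty];
$$
the numerator is nonzero if $\theta=0$. Then
\begin{equation}\label{eq_threshold}
\sgn\xi_r(\bn_p+\bv)=\sgn\bigl(\eta_p(\lambda)+\xi(\bv)\bigr),\qquad\bv\in V_r.
\end{equation}

Every open interval in $(0,\infty)$ contains an open interval~$I$ with one of the following properties:
\begin{itemize}
\item[(a)] $\eta_p$ is unbounded above on every subinterval of~$I$;
\item[(b)] $\eta_p$ is unbounded below on every subinterval of~$I$;
\item[(c)] $\eta_p$ is bounded on~$I$.
\end{itemize}
To see this, pass to a subinterval where $\eta_p$ is bounded above, if there is one, and then to one where it is bounded below, if there is one. These properties are inherited by subintervals, so a single~$I$ serves for all $p<n$. For each~$p$ fix a case that holds. Put $e_p=-1$ in case~(b) and $e_p=1$ in cases (a) and~(c).
\smallskip

\textsl{Step 3: the numbers~$\lambda_p$.} Fix a rational $\lambda_0\in I$. For a small rational $\delta>0$ consider the following subintervals of~$I$:
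$$
I_n=(\lambda_0-\delta/4,\lambda_0+\delta/4),\qquad I_p=I_n-e_pp\delta,\quad p<n.
$$
If $\lambda_q\in I_q$ for all~$q$, then $|\lambda_q-\lambda_p|>\delta/2$ for $q\ne p$, and $0<e_p(\lambda_n-\lambda_p)<n\delta$ for $p<n$. By~\eqref{eq_simplest}, $(\lambda_q-\lambda_p)\kappa_{pq}$ tends to $\lambda_0(1-g_{pq})\in(0,2\lambda_0)$ as $\delta\to0$. Therefore, uniformly in the~$\lambda_q$,
$$
e_p\,\xi(\bv_p)\ge\frac{\lambda_0}{\delta}\biggl(\frac{(1-g_{pn})\,\xi(\bc_n)}{n}-4\sum_{q<n}|\xi(\bc_q)|-o(1)\biggr).
$$
By~\eqref{eq_basis} the right-hand side tends to~$+\infty$. Fix $\delta$ so small that, for every~$p$ in case~(c), the inequality
\begin{equation}\label{eq_goal}
e_p\bigl(\eta_p(\lambda_p)+\xi(\bv_p)\bigr)>0
\end{equation}
holds for all choices of $\lambda_q\in I_q$ with $\lambda_p$ rational. With $\delta$ fixed, all $|\xi(\bv_p)|$ are bounded by a constant~$M$ independent of these choices. In cases (a) and~(b) choose a rational $\lambda_p\in I_p$ with $e_p\eta_p(\lambda_p)>M$. In case~(c) choose any rational $\lambda_p\in I_p$. Let $B$ be the block determined by our basis, these numbers, and the interval~$I_n$. Then \eqref{eq_goal} holds for all $p<n$.

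By \eqref{eq_hemi}--\eqref{eq_goal}, $f(-\ba_p)=f(e_p\bb_p)=1$ for all $p<n$. So $\Phi_B(f)$ is the value of~$C_n$ at the signs $s_p=-1$, $s_p'=e_p$. These signs satisfy~\eqref{eq_pattern}, whence $\Phi_B(f)\ne0$.
\end{proof}

The functions~$\Phi_B$ are continuous, so compactness yields the following.

\begin{cor}\label{cor_finite}
There are a finite set of blocks~$\CB$ and an $\varepsilon>0$ such that $\max_{B\in\CB}|\Phi_B(f)|>\varepsilon$ for every weight~$f$.
\end{cor}

\section{Construction of a flexible sphere}\label{section_constr}

In this section the vertices are specified only up to antipodes, since nothing here depends on the variant.

\subsection{Copies of blocks}
The blocks in~$\CB$ may have many common vertices, and we begin by spreading them out. Let $\Lambda$ be the finite set of pairs $\{\pm\omega\}$, where $\omega$ is a key vertex of a block in~$\CB$. Put $Y=\Lambda\times\{1,\dots,N\}$. A \textit{copy} of~$B$ is obtained by identifying each key vertex~$\omega_i$ with some element $(\{\pm\omega_i\},j_i)$ of~$Y$. The other vertices of a copy belong to it alone.

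A \textit{choice} assigns one of $\omega$ and~$-\omega$ to every element $(\{\pm\omega\},j)$ of~$Y$. It determines signs at the key vertices of each copy of~$B$, and hence a value of~$c_B$ on this copy. It also determines a weight: $f(\omega)$ is the proportion of the indices~$j$ for which $\omega$ is chosen, and $f(\omega)=1/2$ if $\{\pm\omega\}\notin\Lambda$.

The next lemma is a weighted form of the sparse incomparability lemma~\cite{NeRo89,FeVa98}, and its proof is the usual probabilistic one.

\begin{lem}\label{lem_sparse}
For large~$N$ there are non-empty finite sets~$T_B$ of copies of the blocks $B\in\CB$ with the following properties.
\begin{enumerate}
\item Any two copies in $\bigcup T_B$ have at most one common vertex.
\item For every choice there is a block $B\in\CB$ such that the sum of the values of~$c_B$ over~$T_B$ is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be an upper bound for all~$|c_B|$, and fix an integer $L>8C^2|\Lambda|/\varepsilon^2$. Take $LN$ copies of each block, with all indices~$j_i$ independent and uniformly distributed. For a fixed choice with weight~$f$, the values of~$c_B$ on the copies of~$B$ are independent with mean~$\Phi_B(f)$. By Hoeffding's inequality, their average differs from~$\Phi_B(f)$ by more than $\varepsilon/2$ with probability at most $2\exp(-LN\varepsilon^2/8C^2)<2e^{-|\Lambda|N}$. There are $2^{|\Lambda|N}$ choices. So, with probability tending to~$1$, this happens for no choice and no block.

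Two given copies share two or more vertices with probability at most $(2n)^2/N^2$. The expected number of such pairs is thus bounded independently of~$N$, and with probability at least $1/2$ their number is at most twice this bound. Take an outcome with both properties and delete the copies in these pairs. The averages change by $O(1/N)$, so (2) follows from Corollary~\ref{cor_finite}.
\end{proof}

Let $B_1,B_2,\dots$ be all the copies in $\bigcup T_B$. Each copy~$B_j$ of a join block receives its own parameter~$t_j$. Every~$B_j$ is a combinatorial sphere, and we single out an $(n-1)$-dimensional ball $D_j\subset B_j$. For a join it is $Z*[\bq_1\bq_2]$. For a cross-polytope it consists of the facet $[\ba_1\dots\ba_n]$ and the $n-1$ facets obtained from it by replacing one~$\ba_p$, $p<n$, with~$\bb_p$. The ball~$D_j$ has no interior vertices, contains all key vertices, and does not depend on~$t_j$.

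Call a simplex \textit{admissible} if all its vertices follow a common $r\in\CR$. All simplices of the complex $X=\bigcup D_j$ are admissible.

\subsection{A sphere containing the complex $X$}
Recall that a subcomplex is \textit{full} if it contains every simplex whose vertices it contains.

\begin{lem}\label{lem_sphere}
There is an oriented combinatorial $(n-1)$-sphere~$K_0$ that contains~$X$ as a full subcomplex and induces on each~$D_j$ the orientation opposite to that of~$B_j$. Moreover, for each vertex outside~$X$, its neighbours in~$X$ span a simplex \textup(possibly empty\textup).
\end{lem}

\begin{proof}
We use the barycentric subdivision relative to a subcomplex~$A$. Its simplices are the joins $\tau*\hat\sigma_1*\dots*\hat\sigma_k$, where $\tau\subset\sigma_1\subset\dots\subset\sigma_k$, $\tau\in A$, $\sigma_i\notin A$, and $\hat\sigma_i$ is the barycentre of~$\sigma_i$. After this subdivision $A$ is full, and a minimal non-face with at least three vertices has all its edges in~$A$. After two such subdivisions the neighbours in~$A$ of any other vertex span a simplex. So it suffices to find a sphere containing~$X$ with the required orientations.

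Take the spheres~$B_j$ disjoint, reverse their orientations, subdivide them relative to~$D_j$, and form their connected sum away from the balls~$D_j$. We obtain a sphere containing the disjoint union of the~$D_j$. We now identify key vertices one pair at a time.

Let $X'$ be the current union of the balls, which we may assume to be full, and let $v$ and~$v'$ be two of its vertices that have to be identified. By Lemma~\ref{lem_sparse}(1), they are not joined in~$X'$ by a path of length less than~$3$. The complex~$X'$ has the homotopy type of a graph. Since $n-2\ge2$, its complement is connected by Alexander duality. Hence so is the full subcomplex on the remaining vertices. Neither $v$ nor~$v'$ is an interior point of~$X'$, so each has a neighbour outside~$X'$. Thus $v$ and~$v'$ are joined by a simple edge path~$\gamma$ that meets~$X'$ only at its ends.

Subdivide relative to $X'\cup\gamma$. An edge of~$\gamma$ lies in no $3$-cycle of $X'\cup\gamma$, and therefore in no minimal non-face. This is the link condition, under which contracting an edge of a closed combinatorial manifold preserves its PL type~\cite{Nev07}. Contract this edge, subdivide relative to the image of $X'\cup\gamma$, and repeat until $\gamma$ becomes a point. This identifies $v$ with~$v'$ and preserves the balls~$D_j$ with their orientations.
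\end{proof}

\subsection{The polyhedron}
We now place the vertices and attach the blocks in four steps. Some new vertices will be called \textit{free}. For a free vertex we prescribe only the~$r$ that it follows; its position is chosen at the end.
\smallskip

\textsl{Step 1.} Let $w$ be a vertex of~$K_0$ outside~$X$. If it has moving neighbours in~$X$, then by Lemma~\ref{lem_sphere} they all follow the same~$r$, and we put $w$ at a fixed generic point of~$V_r$. Otherwise we put $w$ at a fixed generic point of~$\bS^n$. Now every facet of~$K_0$ is admissible. We \textit{label} it with the~$r$ followed by its moving vertices, or with~$0$ if it has none. Since $\dim V_r=n-1$, the vertices of every ridge are independent.
\smallskip

\textsl{Step 2.} Perform a stellar subdivision of each facet not in~$X$. The new vertex is free and follows the label of the facet.
\smallskip

\textsl{Step 3.} To obtain a non-degenerate polyhedron, we remove every ridge~$G$ of~$K_0$ that is not in~$X$. It now lies in two facets $G*\bo$ and $G*\bo'$ with free vertices $\bo$ and~$\bo'$. These pairs of facets are disjoint for different~$G$. Let $r$ and~$r'$ be the corresponding labels.

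If $r=r'$, perform a stellar subdivision of~$G$ with a free vertex following~$r$.

Let $r\ne r'$. The ridge~$G$ has a vertex outside~$X$, and the moving neighbours of this vertex in~$K_0$ follow a single element of~$\CR$. So one of the labels is~$0$, say $r'=0$ and $r=(\bn,\lambda)$. Then $G$ is fixed and spans~$V_r$. Take a cross-polytope~$H_G$ of the form~\eqref{eq_simplest} in which $\ba_1,\dots,\ba_{n-1}$ are the vertices of~$G$, $\ba_n=\bn_n=\bn$, $\lambda_n=\lambda$, and all~$\lambda_p$ are rational. Its vertex~$\ba_n$ is fixed, and $\bb_n$ follows~$r$. Perform stellar subdivisions of $G*\bo'$ and $G*\bo$ with new vertices $\ba_n$ and~$\bb_n$, respectively.

Denote by~$K_1$ the sphere obtained after all these subdivisions. All its facets are admissible.
\smallskip

\textsl{Step 4.} Replace each ball $D_j\subset K_1$ with the complementary ball of~$B_j$. Replace each ball $G*\{\ba_n,\bb_n\}$ with the complementary ball of~$H_G$. (The latter operation is a higher-dimensional form of Connelly's crinkle~\cite{Con77}.) No inserted simplex is present already or is inserted twice. For~$B_j$ this holds because $X$ is full and two copies share at most one vertex; for~$H_G$, because every inserted simplex has a new vertex. So the result is a combinatorial sphere~$K$. With suitable orientations of the~$H_G$, we have an equality of cycles
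\begin{equation}\label{eq_cycles}
[K]=[K_1]+\sum_G[H_G]+\sum_j[B_j].
\end{equation}

Finally, choose the free vertices generically, so that at $u=1$, $t_j=0$ none of them lies in the span of $n$ other vertices. The non-free vertices of each facet of $K$ or~$K_1$ are independent by construction, and hence so are all its vertices. We obtain a family of polyhedra $P(u,\mathbf t)\colon K\to\bS^n$, where $\mathbf t=(t_j)$, which is analytic near $(1,\mathbf0)$. Its edge lengths are constant, since each facet is admissible or belongs to some $B_j$ or~$H_G$.

\begin{propos}\label{propos_nondeg}
All variants of $P(u,\mathbf t)$ are non-degenerate for $(u,\mathbf t)$ close to $(1,\mathbf0)$.
\end{propos}

\begin{proof}
Suppose that $P(1,\mathbf0)$ has a flat cycle. Every vertex of a flat cycle lies in the span of a ridge not containing it. So the cycle has no free vertices.

Let $w$ be a vertex of~$H_G$ not in~$G$. Every ridge that contains~$w$ and no free vertex belongs to~$H_G$. If the cycle contained~$w$, it would contain two ridges of~$H_G$ with a common $(n-3)$-face through~$w$. This contradicts Proposition~\ref{propos_simplest}.

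The ridges of~$K_0$ outside~$X$ have been removed. Hence the cycle consists of ridges of the copies~$B_j$. Two such ridges with a common $(n-3)$-face share $n-2\ge2$ vertices, so they belong to the same copy. Thus some~$B_j$ has a flat cycle, contrary to Propositions \ref{propos_simplest} and~\ref{propos_join}.
\end{proof}

\section{Calculation of volume}\label{section_volume}

\begin{propos}\label{propos_nonconst}
The oriented volume of every variant of $P(u,\mathbf t)$ is a nonconstant analytic function near $(1,\mathbf0)$.
\end{propos}

\begin{proof}
A variant of~$P$ induces variants of all the summands in~\eqref{eq_cycles}, and its volume is the sum of their volumes.

Consider a ridge of~$K_1$. If it has a moving vertex, then its two facets follow the same~$r$, and the dihedral angle is constant. Otherwise each of the two facets is either fixed or rotates about the ridge through an angle~$\varphi_\lambda$ with rational~$\lambda$. By~\eqref{eq_Sch}, $d\CV(K_1)$ is a linear combination of forms $d\varphi_\lambda$ with rational~$\lambda$. By Proposition~\ref{propos_simplest}, so is $d\CV(H_G)$. The volume of a copy~$B_j$ of a join block is a function $h_j(t_j)$ of~$t_j$ alone. Therefore
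\begin{equation}\label{eq_volume}
d\CV=\sum_{\lambda\in\Q_{>0}}\alpha_\lambda\,d\varphi_\lambda(u)+\sum_B\beta_B\,d\varphi_{\lambda(B)}(u)+\sum_jh_j'(t_j)\,dt_j.
\end{equation}
Here the first sum is finite with constant coefficients. The second runs over the cross-polytope blocks in~$\CB$, the number $\lambda(B)$ is the irrational parameter of~$B$, and $\beta_B$ is the sum of the values of~$c_B$ over~$T_B$.

Our variant determines a choice on the elements of~$Y$ that are vertices of~$K$. Extend it arbitrarily to~$Y$ and take the block~$B$ given by Lemma~\ref{lem_sparse}(2). If $B$ is a join block, then $c_B=1$ on some copy~$B_j$, and $h_j'(0)\ne0$ by Proposition~\ref{propos_join}. If $B$ is a cross-polytope block, then $\beta_B\ne0$, and the form $d\varphi_{\lambda(B)}$ occurs in no other term of~\eqref{eq_volume}. In both cases $d\CV\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
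For each of the finitely many variants, take the first nonzero homogeneous term of positive degree in the Taylor series of its volume at $(1,\mathbf0)$. Choose a vector $(1,\boldsymbol\tau)$ on which none of these terms vanishes, and put $P(u)=P\bigl(u,(u-1)\boldsymbol\tau\bigr)$. The volumes of all variants of~$P(u)$ are nonconstant analytic functions, so they are nonconstant on every interval.

Now choose a great $(n-1)$-sphere through no vertex of~$P(1)$, and pass to the variant whose vertices lie on one side of it. For $u$ close to~$1$ this polyhedron lies in an open hemisphere, and it is non-degenerate by Proposition~\ref{propos_nondeg}.
\end{proof}

\section{Volumes of flexible cross-polytopes}\label{section_cross}

Consider an essential flexible cross-polytope in~$\bS^n$, $n\ge3$, and fix its facet $[\ba_1\dots\ba_n]$ in~$E$. Then
$$
\bb_p=\bv_p+\beta_p(\cos\phi_p\,\bn_p+\sin\phi_p\,\bm).
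$$
Here $\phi_p$ is a dihedral angle, $\beta_p>0$ and $\bv_p$ are constant, and $\bn_p\in E$ is the unit vector orthogonal to all~$\ba_q$, $q\ne p$, with $\langle\bn_p,\ba_p\rangle>0$. All vertices are now unit vectors. Let $\Gamma$ be the compact Riemann surface of the complexified configuration curve. The functions~$e^{i\phi_p}$ and the coordinates of the vertices are meromorphic on~$\Gamma$. We extend the scalar product bilinearly and put $y_p=\langle\ba_p,\bb_p\rangle$. Let $y_p^0$ be the values of these functions in some fixed essential real position.

For a ridge~$G$ of type~$k$, with vertices ordered by their indices, projecting $\ba_k$ and~$\bb_k$ to the plane~$G^\perp$ gives
\begin{equation}\label{eq_cos_sin}
\cos\psi_G=A_Gy_k+A_G',\qquad\sin\psi_G=\pm(-1)^{|J(G)|}A_G''\det(G,\ba_k,\bb_k).
\end{equation}
The coefficients are constant, $A_G$ and~$A_G''$ are positive, and the sign~$\pm$ depends only on~$k$. So $e^{i\psi_G}$ is meromorphic on~$\Gamma$. Put
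$$
\rho(\zeta)=\sum_G\vol(G)\ord_\zeta e^{i\psi_G},\qquad\zeta\in\Gamma.
$$
The volume is constant if and only if $\rho\equiv0$. Indeed, by~\eqref{eq_Sch}, $\rho(\zeta)$ is the residue of $i(n-1)\,d\CV$ at~$\zeta$. If $\rho\equiv0$, then $\sum\vol(G)\log|e^{i\psi_G}|$ is harmonic on all of~$\Gamma$, hence constant, and so $d\CV=0$.

This use of Schl\"afli's formula comes from~\cite{Gai15a,GaIg18}. In Lobachevsky space, Li~\cite{Li26} expressed~$\rho(\zeta)$ through the signed volumes of cycles of ridges realized in dimension $n-2$. The following proof uses the same interpretation. For a cross-polytope there is only one such cycle, and we can tell exactly when its degree vanishes.

\begin{propos}\label{propos_residue}
If all $y_p$ are finite at~$\zeta$, then $\rho(\zeta)=0$. If $\zeta$ is a pole of~$y_k$, then the values $y_p(\zeta)$, $p\ne k$, are finite and real, and $\rho(\zeta)\ne0$ if and only if
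\begin{equation}\label{eq_lower}
y_p(\zeta)<y_p^0\quad\text{for all }p\ne k.
\end{equation}
\end{propos}

\begin{proof}
By~\eqref{eq_cos_sin}, for a ridge of type~$k$ the number $|\ord_\zeta e^{i\psi_G}|$ is the order of the pole of~$y_k$ at~$\zeta$, and it is zero if there is no pole. This proves the first assertion.

Let $\zeta$ be a pole of~$y_k$. Then $\cos\phi_k$ has a pole, and $\bb_k/(\beta_k\cos\phi_k)$ tends to an isotropic vector $\boldsymbol\nu=\bn_k\pm i\bm$. If $\cos\phi_p$ also had a pole for some $p\ne k$, the constancy of $\langle\bb_p,\bb_k\rangle$ would give $\langle\bn_p,\bn_k\rangle=\pm1$, which is false. So the vectors $\bb_p(\zeta)$, $p\ne k$, are finite, and the same constancy shows that they are orthogonal to~$\boldsymbol\nu$. In particular, only ridges of type~$k$ contribute to~$\rho(\zeta)$.

Let $W$ be the real span of the vectors~$\ba_p$, $p\ne k$. Then $\boldsymbol\nu^\perp=W_\C\oplus\C\boldsymbol\nu$, and the projection to~$W_\C$ preserves scalar products. Let $\bar\bb_p$ be the projection of~$\bb_p(\zeta)$. It is a unit vector with prescribed scalar products with the vectors~$\ba_q$, $q\ne p,k$. These conditions have two solutions in~$W_\C$. Both are real, because the ridge formed by $\bb_p$ and these~$\ba_q$ can be placed isometrically in~$W$ in two ways. Thus $\bar\bb_p\in W$, and $y_p(\zeta)=\langle\ba_p,\bar\bb_p\rangle$ is real.

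The ridges of type~$k$ form an $(n-2)$-sphere. We have obtained a map of it to the unit sphere of~$W$ that takes each ridge~$G$ to a congruent simplex~$\overline G$. The sign of $\ord_\zeta e^{i\psi_G}$ is determined by whether $\tan\psi_G$ tends to $i$ or to~$-i$. By~\eqref{eq_cos_sin}, up to a positive factor and a sign independent of~$G$, this limit is $(-1)^{|J(G)|}\det(\overline G,\ba_k,\boldsymbol\nu)$. Hence $\rho(\zeta)$ is a nonzero multiple of
\begin{equation}\label{eq_degree}
\sum_G(-1)^{|J(G)|}\sgn\bigl({\det}_W\overline G\bigr)\vol(G),
\end{equation}
which is $\sigma_{n-2}$ times the degree of our map.

Fix $p\ne k$ and an $(n-3)$-face~$\tau$ that omits the indices $k$ and~$p$. The components of $\ba_p$ and~$\bb_p$ orthogonal to~$\tau$ have constant lengths $l$ and~$l'$, and their scalar product is $y_p$ minus a constant. In an essential real position this product lies strictly between $-ll'$ and~$ll'$. At~$\zeta$ it equals~$ll'$ if $\ba_p$ and~$\bar\bb_p$ lie on the same side of the hyperplane of~$W$ spanned by~$\bar\tau$, and $-ll'$ otherwise. So $y_p(\zeta)\ne y_p^0$, and the first case occurs exactly when $y_p(\zeta)>y_p^0$. This condition does not depend on~$\tau$.

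If \eqref{eq_lower} holds, it follows that all terms of~\eqref{eq_degree} have the same sign, so $\rho(\zeta)\ne0$. If $y_p(\zeta)>y_p^0$ for some~$p$, then moving~$\bar\bb_p$ along the segment to~$\ba_p$ keeps the vertices of every simplex independent. At the end the terms of~\eqref{eq_degree} cancel in pairs, so the degree is zero.
\end{proof}

For $T\subset\{1,\dots,n\}$ and $p\in T$, let $\ba_p'$ and~$\bb_p'$ be the normalized projections of $\ba_p$ and~$\bb_p$ to the orthogonal complement of the vectors~$\ba_q$, $q\notin T$. They are the vertices of a cross-polytope~$L_T$ in~$\bS^{|T|}$, the \textit{link} of the face spanned by these~$\ba_q$. Its edge lengths are constant, and its dihedral angles are among those of the original cross-polytope.

\begin{cor}\label{cor_link}
If, for some~$T$, the vectors $\ba_p'-\bb_p'$, $p\in T$, are linearly dependent on an interval of the flexion, then the oriented volume is constant.
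\end{cor}

\begin{proof}
Let $M$ be the Gram matrix of these vectors; then $\det M\equiv0$ on~$\Gamma$. The off-diagonal entries of~$M$ are constant, and $M_{pp}$ is a strictly decreasing affine function of~$y_p$. In a real position $M$ is positive semidefinite. Suppose that a pole~$\zeta$ of~$y_k$ satisfies~\eqref{eq_lower}. Then the principal submatrix of~$M(\zeta)$ indexed by $T\setminus\{k\}$ is positive definite. If $k\notin T$, this gives $\det M(\zeta)>0$. If $k\in T$, it shows that $\det M$ has a pole at~$\zeta$. Both are impossible, so $\rho\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cross}]
We use two results of~\cite{Gai14c}. First, no dihedral angle of an essential flexible cross-polytope is constant. So $L_T$ is an essential flexible octahedron whenever $|T|=3$. Second, an essential flexible octahedron in~$\bS^3$ is of one of the following four types (see also the account in~\cite[Sects.~1.1 and~3]{Gai25}).
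\begin{enumerate}
\item In some variant, a half-turn about a great circle swaps all three pairs of opposite vertices.
\item In some variant, a reflection in a great $2$-sphere swaps two pairs of opposite vertices.
\item The octahedron is skew. Then the opposite sides of a vertex link are either pairwise equal or pairwise supplementary.
\item The octahedron is exotic. Then one of the three functions $\tan(\phi_p/2)$ is a rational function of degree~$2$ of each of the other two.
\end{enumerate}

Suppose that some~$L_T$ is not exotic. In cases (1) and~(2), Corollary~\ref{cor_link} applies to the corresponding variant of the cross-polytope. In case~(3) take a two-element subset $T'\subset T$. After moving at most one vertex to its antipode, the quadrilateral~$L_{T'}$ has equal opposite sides. Then an orthogonal involution of~$\R^3$ swaps $\ba_p'$ and~$\bb_p'$ for both $p\in T'$. Moving both~$\bb_p$ to their antipodes changes the sign of this involution. So we can make its $(-1)$-eigenspace at most one-dimensional, and Corollary~\ref{cor_link} applies to~$T'$. In all three cases we have found a variant with constant volume.

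For $n=3$ this, together with~\cite{Gai25}, proves the theorem. For $n\ge4$ it remains to show that not all the octahedra~$L_T$ are exotic. Let $d_p$ be the degree of $\tan(\phi_p/2)$ on~$\Gamma$, with the indices ordered so that $0<d_1\le d_2\le d_3\le d_4$. If $L_{\{1,2,3\}}$ is exotic, then $d_3=2d_2$. If $L_{\{2,3,4\}}$ is exotic, then $d_3=d_2$. These cannot both hold.
\end{proof}

\section{Conclusion}\label{section_conclusion}

\subsection{Increment of the volume along a closed curve}
Question~7.3 of~\cite{Gai25} asks whether the oriented volume can have a nonzero increment along a loop in the configuration space. It can, for every $n\ge3$; this is implicit in the volume computations of~\cite{Gai15b}. Take the variant of~\eqref{eq_simplest} with $s_ps_p'=-1$ for all~$p$. Then $y_p$ is a decreasing affine function of $\cos\varphi_{\lambda_p}$. At the poles $u=\pm i/\lambda_k$ of~$y_k$, this cosine is greater than~$1$ if $\lambda_p<\lambda_k$ and less than~$-1$ if $\lambda_p>\lambda_k$. By Proposition~\ref{propos_residue}, the coefficient~$C_k$ is nonzero exactly when $\lambda_k$ is the largest parameter. For this~$k$, the increment of the volume along the loop $u\in\R\cup\{\infty\}$ is $2\pi C_k\ne0$.

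\subsection{Embedded polyhedra}
Corollary~\ref{cor_finite} rests on compactness, so our proof gives no bound for the number of vertices of~$K$. The construction also makes no attempt to avoid self-intersections, and the following question remains open.

\begin{question}
Is there an embedded counterexample to the Modified Bellows Conjecture in an open hemisphere of\/~$\bS^n$ for $n\ge4$?
\end{question}

\end{document}
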